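\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Bounding Helly numbers via an exchange lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of a theorem of Goaoc, Pat\'ak,
  Pat\'akov\'a, Tancer and Wagner: if every proper subfamily of a finite
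  family $\F$ of sets in $\R^d$ has an intersection whose first
  $\lceil d/2\rceil$ reduced $\Z_2$-Betti numbers are at most $b$, then
  the Helly number of $\F$ is bounded in terms of $b$ and $d$.

  The iterated use of Ramsey's theorem in the original proof is replaced
  by one linear dependence and one double count. The resulting bound is
  linear in $b$, which is the right order of growth in every fixed
  dimension.
\end{abstract}

\section{Introduction}

By Helly's theorem~\cite{Helly}, whenever finitely many convex sets in
$\R^d$ have no common point, at most $d+1$ of them are enough to witness
it. For an arbitrary finite family $\F$ with empty intersection, the
corresponding parameter is the \emph{Helly number}: the maximum size of
a subfamily that is inclusion-minimal among those with empty
intersection. (A family with a common point is given Helly number~$1$.)
A long line of work, surveyed in~\cite{PP}, asks which topological
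conditions can take the place of convexity in keeping this number
bounded.

\subsection{Problem statement and results}

Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner~\cite[Theorem~1]{GPPTW}
showed that it suffices to bound the low-dimensional Betti numbers of
the intersections. Our aim is a simple proof of their theorem in its
full generality. We write $\tilde\beta_i(X)$ for the dimension of the
reduced singular homology group $\tilde H_i(X;\Z_2)$, and $\bigcap\G$
for the intersection of the members of $\G$, with
$\bigcap\emptyset=\R^d$.

\begin{theorem}\label{t:main}
  Let $b,d\ge 0$ be integers and let $\F$ be a finite family of subsets
  of $\R^d$. Suppose that $\tilde\beta_i(\bigcap\G)\le b$ whenever
  $\G\subsetneq\F$ and $0\le i\le\lceil d/2\rceil-1$. Then the Helly
  number of $\F$ is at most
  \[ h(b,d):=(2b+1)\bigl(4^{\lceil d/2\rceil+1}-1\bigr)^2. \]
\end{theorem}

The result of~\cite{GPPTW} is that some bound $h(b,d)$ exists. The
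explicit value is a by-product of our argument and is, to our knowledge,
the first bound that is even polynomial in $b$. We have not tried to
optimize the dependence on $d$; for $b=0$ the sharp bound is
$d+2$~\cite{GPPTW}. The dependence on $b$ cannot be better than linear.

\begin{example}
  Let $d\ge 1$, take a set $P$ of $b+2$ points in $\R^d$, and let
  $\F=\{P\setminus\{p\}: p\in P\}$. A nonempty subfamily intersects in
  at most $b+1$ points, so Theorem~\ref{t:main} applies, and the Helly
  number is $b+2$. For $d\ge2$, a family with Helly number $b(d+2)$ is
  given in~\cite[Example~2]{GPPTW}.
\end{example}

\subsection{Relation to previous work}

We keep the strategy that Matou\v{s}ek~\cite{Mat97} introduced and that
Goaoc et al.~\cite{GPPTW} carried over to homology: a large Helly number
is used to map a complex into $\R^d$ in a way that a theorem of Van
Kampen--Flores type forbids. The notions of \emph{homological
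almost-embedding} and \emph{constrained chain map} are taken
from~\cite{GPPTW}; the first goes back to Wagner~\cite{Wagner}. The two
halves of the proof compare with earlier work as follows.

\begin{itemize}
\item The main difficulty is to construct the constrained chain map.
  In~\cite{GPPTW} this is done by an induction over all complexes. Each
  new dimension starts from a map of a much larger complex and requires
  two applications of the hypergraph Ramsey theorem, a selection lemma
  for ordered sets, and a barycentric subdivision.
  Pat\'akov\'a~\cite{Patakova} adapted that proof to Radon numbers.
  Pat\'ak~\cite{Patak} replaced Ramsey's theorem by double counting in
  the case of graphs. He obtained the bound $O(b^{2d+3})$ when the
  homology in dimensions $1,\dots,\lceil d/2\rceil-1$ \emph{vanishes};
  whether his method can be combined with that of~\cite{GPPTW} is left
  open in~\cite{Patak,PP}.

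  Our construction (Section~\ref{s:ccm}) is the new part of this paper.
  It uses none of the three tools just listed, works with one fixed
  complex, and defines the image of each face once. Linear dependence of
  homology classes was used earlier, for a different problem,
  in~\cite{GMPPTW}, to obtain linear bounds on the skeleta of simplices
  that embed in a given manifold.

\item The non-embeddability result is derived in~\cite{GPPTW} from the
  Van Kampen obstruction, through equivariant chain homotopies in
  $\s^\infty$. Section~\ref{s:hae} gives a direct proof assembled from
  known ingredients. These are the join of three-point sets studied by
  Van Kampen~\cite{vK} and Flores~\cite{Flores}, whose deleted join is a
  join of hexagons (see~\cite[Chapter~5]{MatBook}); the Gauss chain map
  of~\cite{GPPTW}; and the classical homological proof of the
  Borsuk--Ulam theorem (see~\cite{Walker} and
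  \cite[Section~2.B]{Hatcher}).
\end{itemize}

\subsection{Further consequences}

The same proof makes Pat\'akov\'a's bound on Radon
numbers~\cite{Patakova} linear in $b$. For $S\subseteq\R^d$, let
$\conv_\F S$ be the intersection of all members of $\F$ that
contain~$S$.

\begin{corollary}\label{c:radon}
  Let $d\ge1$ and let $\F$ be a family of subsets of $\R^d$ with
  $\tilde\beta_i(\conv_\F S)\le b$ for all finite $S\subseteq\R^d$ and
  $0\le i\le\lceil d/2\rceil-1$. Then every finite set of more than
  $h(b,d)$ points has disjoint nonempty subsets $S,S'$ with
  $\conv_\F S\cap\conv_\F S'\neq\emptyset$.
\end{corollary}

\subsection{Proof outline}

Suppose that $U_1,\dots,U_n$ have no common point, although any $n-1$ of
them do. We want to map a complex $K$ into $\R^d$ so that the image of
each face lies in all the $U_i$ apart from some exceptions, and so that
disjoint faces have disjoint sets of exceptions. Disjoint faces then
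have disjoint images, which is impossible for a suitable $K$.

Choose an index $x$ and send all of $K$ to a point of
$\bigcap_{i\ne x}U_i$. The only defect of this constant map is that all
faces share the exception $x$. We deform it, face by face, by a chain
homotopy, trading $x$ on each face $\sigma$ for a block $D_\sigma$ of
other indices. The Betti numbers enter only once: they imply that in
\emph{any} block of indices, all but $2b+1$ members can be traded for
the rest of the block. A double count then gives one index $x$ and
disjoint blocks $D_\sigma$ for which all the trades are possible.

\subsection{Notation}

We put $[n]=\{1,\dots,n\}$. All chains have coefficients in $\Z_2$. They
are simplicial for a complex $K$ and singular for a space $X$, and the
chain complexes $C_*(K)$ and $C_*(X)$ are \emph{augmented}. Thus
$C_{-1}(K)$ is generated by the empty face, $C_{-1}(X)=\Z_2$ even if $X$
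is empty, and every point has boundary $1$. In particular,
$\tilde\beta_{-1}(X)\le1$ for all $X$, and $\tilde\beta_i(\emptyset)=0$
for $i\ge0$. A $0$-chain is \emph{odd} if its boundary is $1$. The
\emph{support} of a singular chain is the union of the images of its
simplices. For $Y\subseteq X$ we regard $C_*(Y)$ as a subcomplex of
$C_*(X)$ and call its elements \emph{chains in $Y$}. The chain map
induced by a continuous map $f$ is $f_\sharp$.

\section{Homological almost-embeddings}\label{s:hae}

\subsection{A Van Kampen--Flores result}

\begin{definition}[\cite{GPPTW}]
  A chain map $\gamma\colon C_*(K)\to C_*(\R^d)$ is \emph{nontrivial} if
  $\gamma(\emptyset)=1$, so that it sends vertices to odd $0$-chains. It
  is a \emph{homological almost-embedding} if it is nontrivial and sends
  disjoint faces to chains with disjoint supports.
\end{definition}

Take $k+1$ disjoint triples $\{u_i,v_i,w_i\}$, $0\le i\le k$, and let
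$J_k$ be the complex whose faces are the sets with at most one vertex
from each triple. It has dimension $k$ and $4^{k+1}-1$ nonempty faces.
For instance, $J_1$ is the graph $K_{3,3}$.

\begin{proposition}\label{p:vkf}
  If $1\le d\le 2k$, then $J_k$ has no homological almost-embedding in
  $\R^d$.
\end{proposition}

\subsection{Antipodal chains}

We use the Borsuk--Ulam theorem in the following form. For a chain $s$
in $\s^{d-1}$, let $\bar s$ be its image under the antipodal map.

\begin{lemma}\label{l:bu}
  Let $d\ge1$. There are no chains $s_j\in C_j(\s^{d-1})$,
  $0\le j\le d$, such that $s_0$ is odd and
  $\partial s_j=s_{j-1}+\bar s_{j-1}$ for $1\le j\le d$.
\end{lemma}

\begin{proof}
  Let $\pi$ be the chain map induced by the double cover
  $\s^{d-1}\to\RP^{d-1}$. A singular simplex of $\RP^{d-1}$ has exactly
  two lifts, which are antipodal. Hence, in each dimension $j\ge0$, the
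  map $\pi$ is onto, and
  \[ \pi s=0 \iff s=\bar s \iff s=f+\bar f \text{ for some chain } f. \]
  Suppose that the chains $s_j$ exist. Then $\pi s_d$ is a cycle, and it
  is a boundary because $H_d(\RP^{d-1})=0$. Assume that $\pi s_j$ is a
  boundary for some $j\ge1$, say $\pi s_j=\partial\pi e$. Then
  $s_j+\partial e=f+\bar f$ for some $f$, and taking boundaries gives
  $s_{j-1}+\bar s_{j-1}=\partial f+\partial\bar f$. So
  $s_{j-1}+\partial f$ equals its antipodal image, and
  $\pi s_{j-1}=\partial\pi f$ is a boundary too. By descending
  induction, the odd chain $\pi s_0$ is a boundary, which is absurd.
\end{proof}

We also need the bilinear \emph{cross product} of singular
chains~\cite[Section~3.B]{Hatcher}. The product of a singular
$p$-simplex and a singular $q$-simplex in $\R^d$, with $p,q\ge0$, is the
$(p+q)$-chain in $\R^d\times\R^d$ obtained by cutting
$\Delta_p\times\Delta_q$ into simplices, one for each monotone lattice
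path from $(0,0)$ to $(p,q)$. The support of $e\times e'$ lies in the
product of the supports of $e$ and $e'$. Swapping the two factors $\R^d$
reflects the paths, and so turns $e\times e'$ into $e'\times e$.
Finally, if $e\times e'$ has positive dimension, then
\begin{equation}\label{e:leibniz}
  \partial(e\times e')=\partial e\times e'+e\times\partial e',
\end{equation}
where a term containing the boundary of a $0$-chain is omitted.

\begin{proof}[Proof of Proposition~\ref{p:vkf}]
  We first solve the equations of Lemma~\ref{l:bu} formally. Consider
  polynomials over $\Z_2$ with two variables $t,\bar t$ for each vertex
  $t$ of $J_k$. Let the bar be the ring involution that exchanges each
  $t$ with $\bar t$, and let $\partial$ be the derivation that sends
  every variable to $1$; the two commute. We identify a face with the
  product of its vertices, so that $\partial$ extends the simplicial
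  boundary. Put
  \[ a_i=u_i\bar v_i+w_i\bar v_i+w_i\bar u_i
     \qquad\text{and}\qquad z_i=a_i+\bar a_i . \]
  Thus $a_i$ is a path from $u_i$ to $\bar u_i$ and $z_i$ is a hexagon:
  $\partial a_i=u_i+\bar u_i$, $\partial z_i=0$ and $\bar z_i=z_i$.
  Define
  \[ c_{2i}=z_0\cdots z_{i-1}\,a_i\quad(0\le i\le k),\qquad
     c_{2i-1}=z_0\cdots z_{i-1}\,u_i\quad(1\le i\le k). \]
  Then $\partial c_{2i}=z_0\cdots z_{i-1}(u_i+\bar u_i)$ and
  $\partial c_{2i-1}=z_0\cdots z_{i-2}(a_{i-1}+\bar a_{i-1})$, that is,
  \begin{equation}\label{e:formal}
    \partial c_j=c_{j-1}+\bar c_{j-1}\qquad(1\le j\le 2k).
  \end{equation}
  Every monomial of $c_j$ has degree $j+2$ and is of the form
  $\sigma\bar\tau$ for disjoint faces $\sigma,\tau$ of $J_k$.

  Now let $\gamma$ be a homological almost-embedding of $J_k$ in $\R^d$,
  and let $\nu(y,y')=(y-y')/\|y-y'\|\in\s^{d-1}$ for distinct
  $y,y'\in\R^d$. Define a linear map $g$ on the span of the monomials
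  $\sigma\bar\tau$, with $\sigma,\tau$ disjoint faces, by
  \[ g(\sigma\bar\tau)=\nu_\sharp\bigl(\gamma(\sigma)\times
     \gamma(\tau)\bigr) \]
  if both faces are nonempty, and by $g(\sigma\bar\tau)=0$ otherwise.
  This makes sense because $\gamma(\sigma)$ and $\gamma(\tau)$ have
  disjoint supports. The map $g$ commutes with the bar, since
  $\nu(y',y)=-\nu(y,y')$. By~\eqref{e:leibniz}, it commutes with
  $\partial$ on monomials of degree at least $3$; the terms omitted
  in~\eqref{e:leibniz} correspond to the monomials with an empty face.
  So~\eqref{e:formal} shows that the $j$-chains $s_j=g(c_j)$ satisfy
  $\partial s_j=s_{j-1}+\bar s_{j-1}$ for $1\le j\le d$. Moreover,
  $s_0=g(a_0)$ is a sum of three odd chains, and is therefore odd. This
  contradicts Lemma~\ref{l:bu}.
\end{proof}

\section{Constrained chain maps and Helly numbers}\label{s:ccm}

Throughout this section, $b\ge0$ and $k\ge1$ are integers and
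$(X_I)_{I\subseteq[n]}$ are subsets of $\R^d$ such that
\begin{itemize}
\item[(X1)] $X_I\subseteq X_{I'}$ whenever $I\subseteq I'$;
\item[(X2)] $X_{\{x\}}\neq\emptyset$ for every $x\in[n]$;
\item[(X3)] $\tilde\beta_i(X_I)\le b$ for every $I\subseteq[n]$ and
  $0\le i<k$.
\end{itemize}
A chain map $\gamma\colon C_*(K)\to C_*(\R^d)$ is \emph{constrained} if
there are sets $\Phi(\sigma)\subseteq[n]$, $\sigma\in K$, such that
$\gamma(\sigma)$ is a chain in $X_{\Phi(\sigma)}$ for every $\sigma$,
and $\Phi(\sigma)\cap\Phi(\tau)=\emptyset$ whenever
$\sigma\cap\tau=\emptyset$.

\begin{proposition}\label{p:ccm}
  Let $K$ be a $k$-dimensional simplicial complex with $m$ nonempty
  faces. If $n>(2b+1)m^2$, then there is a nontrivial constrained chain
  map $\gamma\colon C_*(K)\to C_*(\R^d)$.
\end{proposition}

Our results follow by taking $K=J_k$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
  For $d=0$ the Helly number is $1$, so let $d\ge1$ and
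  $k=\lceil d/2\rceil$. Let $\{U_1,\dots,U_n\}\subseteq\F$ be an
  inclusion-minimal subfamily with empty intersection, and put
  $X_I=\bigcap_{i\notin I}U_i$. Then (X1) is clear and (X2) holds by
  minimality. Condition (X3) holds because $X_\emptyset=\emptyset$ and
  every other $X_I$ is the intersection of a proper subfamily of $\F$.
  If $I$ and $I'$ are disjoint, then
  $X_I\cap X_{I'}=X_\emptyset=\emptyset$, so every nontrivial
  constrained chain map is a homological almost-embedding. By
  Proposition~\ref{p:vkf} there is no such map for $J_k$, and
  Proposition~\ref{p:ccm} gives $n\le(2b+1)(4^{k+1}-1)^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:radon}]
  Given distinct points $p_1,\dots,p_n$ with $n>h(b,d)$, put
  $X_\emptyset=\emptyset$ and $X_I=\conv_\F\{p_i:i\in I\}$ for
  $I\ne\emptyset$. Propositions~\ref{p:ccm} and~\ref{p:vkf}, with
  $k=\lceil d/2\rceil$, give disjoint faces $\sigma,\tau$ of $J_k$ such
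  that $X_{\Phi(\sigma)}$ meets $X_{\Phi(\tau)}$. The sets
  $\Phi(\sigma)$ and $\Phi(\tau)$ index the required subsets.
\end{proof}

It remains to prove Proposition~\ref{p:ccm}.

\subsection{The exchange lemma}

\begin{definition}\label{d:replace}
  Let $A$, $D$ and $\{x\}$ be pairwise disjoint subsets of $[n]$, and
  let $0\le j\le k$. We say that \emph{$D$ replaces $x$ over $A$ in
  dimension $j$} if, for every $j$-chain $c$ in $X_{A\cup\{x\}}$ whose
  boundary is a chain in $X_A$, there is a $j$-chain $c'$ in
  $X_{A\cup D}$ such that $c+c'$ is a cycle and, if $j<k$, a boundary in
  $X_{A\cup D\cup\{x\}}$.
\end{definition}

\begin{lemma}\label{l:exchange}
  Let $A,E\subseteq[n]$ be disjoint and let $0\le j\le k$. For all but
  at most $2b+1$ indices $x\in E$, the set $E\setminus\{x\}$ replaces
  $x$ over $A$ in dimension $j$.
\end{lemma}

\begin{proof}
  Let $Z$ be the space of $j$-chains in $X_{A\cup E}$ whose boundary is
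  a chain in $X_A$. Let $N$ be the space of $j$-boundaries of
  $X_{A\cup E}$ if $j<k$, and the space of its $j$-cycles if $j=k$. Put
  \[ V=Z\big/\bigl(C_j(X_A)+N\bigr). \]
  (For $j<k$ this is the relative homology group
  $H_j(X_{A\cup E},X_A)$.) Taking boundaries gives a linear map
  $V\to\tilde H_{j-1}(X_A)$. If the class of $c$ is in its kernel, then
  $\partial c=\partial a$ for some $a\in C_j(X_A)$, so this class is
  represented by the cycle $c+a$. The kernel is therefore a quotient of
  $\tilde H_j(X_{A\cup E})$ if $j<k$, and is zero if $j=k$. By (X3) and
  $\tilde\beta_{-1}\le1$, we get $\dim V\le b+\max(b,1)\le2b+1$.

  For each exceptional index $x\in E$, choose a chain $c_x\in Z$ in
  $X_{A\cup\{x\}}$ for which no $c'$ as in Definition~\ref{d:replace}
  exists. If there are more than $2b+1$ such indices, the classes of the
  $c_x$ in $V$ are linearly dependent. Then, for some exceptional $x$,
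  some set $Y$ of exceptional indices other than $x$, and some
  $a\in C_j(X_A)$, the chain
  \[ c'=a+\sum_{y\in Y}c_y \]
  satisfies $c_x+c'\in N$. By (X1), $c'$ is a chain in
  $X_{A\cup(E\setminus\{x\})}$. This contradicts the choice of~$c_x$.
\end{proof}

\subsection{Choosing the blocks}

A \emph{distribution} of a set is a partition of it into $m$ possibly
empty blocks $D_\sigma$, indexed by the nonempty faces $\sigma$ of $K$.
Given a distribution, we write
$A_\sigma=\bigcup_{\emptyset\ne\tau\subsetneq\sigma}D_\tau$.

\begin{lemma}\label{l:blocks}
  If $n>(2b+1)m^2$, then there are an index $x\in[n]$ and a distribution
  of $[n]\setminus\{x\}$ such that, for every nonempty face $\sigma$,
  the block $D_\sigma$ replaces $x$ over $A_\sigma$ in dimension
  $\dim\sigma$.
\end{lemma}

\begin{proof}
  There are $nm^{n-1}$ pairs consisting of an index $x$ and a
  distribution of $[n]\setminus\{x\}$. Fix $\sigma$, and count the pairs
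  for which the condition fails at $\sigma$. Inserting $x$ into
  $D_\sigma$ leaves $A_\sigma$ unchanged and produces one of the $m^n$
  distributions of $[n]$. The pair is determined by this distribution
  and by the element $x$ of its block $E=D_\sigma\cup\{x\}$. By
  Lemma~\ref{l:exchange} with $A=A_\sigma$, each distribution of $[n]$
  arises from at most $2b+1$ pairs that fail at $\sigma$. Summing over
  the $m$ faces, we find that at most $(2b+1)m^{n+1}<nm^{n-1}$ pairs
  fail somewhere.
\end{proof}

\subsection{Construction of $\gamma$}

\begin{proof}[Proof of Proposition~\ref{p:ccm}]
  Take $x$ and the blocks from Lemma~\ref{l:blocks}, and put
  $\Phi(\sigma)=\bigcup_{\emptyset\ne\tau\subseteq\sigma}D_\tau$.
  Disjoint faces have no nonempty face in common, so they receive
  disjoint sets. For nonempty $\sigma$ we have
  $\Phi(\sigma)=A_\sigma\cup D_\sigma$, and
  $\Phi(\tau)\subseteq A_\sigma$ for all $\tau\subsetneq\sigma$.

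  For $j=-1,0,\dots,k$ in turn and each $j$-face $\sigma$, we define a
  $j$-chain $\gamma(\sigma)$ in $X_{\Phi(\sigma)}$ and, if $j<k$, a
  $(j+1)$-chain $\eta(\sigma)$ in $X_{\Phi(\sigma)\cup\{x\}}$. We extend
  $\gamma$ and $\eta$ linearly and require
  \begin{equation}\label{e:homotopy}
    \partial\gamma(\sigma)=\gamma(\partial\sigma)
    \qquad\text{and, if $j<k$,}\qquad
    \partial\eta(\sigma)=\gamma(\sigma)+\eta(\partial\sigma).
  \end{equation}
  To start, let $\gamma(\emptyset)=1$ and let $\eta(\emptyset)$ be a
  point of $X_{\{x\}}$, which exists by (X2).

  Now let $\sigma$ be a $j$-face with $0\le j\le k$. By (X1),
  $c=\eta(\partial\sigma)$ is a $j$-chain in $X_{A_\sigma\cup\{x\}}$.
  Summing~\eqref{e:homotopy} over the facets of $\sigma$ gives
  \[ \partial c=\gamma(\partial\sigma)+\eta(\partial\partial\sigma)
     =\gamma(\partial\sigma), \]
  which is a chain in $X_{A_\sigma}$. Since $D_\sigma$ replaces $x$ over
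  $A_\sigma$ in dimension $j$, there is a $j$-chain $c'$ in
  $X_{\Phi(\sigma)}$ with $\partial c'=\partial c$ and, if $j<k$, a
  chain $e$ in $X_{\Phi(\sigma)\cup\{x\}}$ with $\partial e=c'+c$. Then
  $\gamma(\sigma)=c'$ and $\eta(\sigma)=e$ satisfy~\eqref{e:homotopy}.

  The resulting $\gamma$ is a chain map by~\eqref{e:homotopy}. It is
  nontrivial because $\gamma(\emptyset)=1$, and the sets $\Phi(\sigma)$
  show that it is constrained.
\end{proof}

\end{document}
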